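\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\Q{{\mathcal Q}}
\def\mR{{\mathcal R}}
\def\br{{\mathbf r}}
\def\e{\epsilon}
\def\La{\Lambda}
\def\asln{\widehat{\mathfrak{sl}}_n}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Cluster $R$-matrices for rectangles]
{Cluster and quantum geometric $R$-matrices for all Kirillov--Reshetikhin crystals of type $A$}
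\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 17B37}

\begin{abstract}
We show that Frieden's geometric $R$-matrix, which lifts the combinatorial $R$-matrix of two arbitrary Kirillov--Reshetikhin crystals of $U_q'(\asln)$, is a sequence of cluster mutations. We quantize it, prove the Yang--Baxter relation for the quantization, and characterize the quantization by a matrix equation. The case of symmetric powers is due to Inoue, Lam and Pylyavskyy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kirillov--Reshetikhin crystals of $U_q'(\asln)$ are indexed by rectangles: $B^{r,\ell}$ consists of the semistandard tableaux with $r$ rows, $\ell$ columns and entries at most $n$. Any two of them are interchanged by a unique isomorphism $B\otimes B'\to B'\otimes B$, the \emph{combinatorial $R$-matrix}, see \cite{Shi}. For one-row tableaux this bijection is the tropicalization of a birational map, the \emph{geometric $R$-matrix} \cite{Yam,KNY}. Frieden \cite{Fr19,Fr21} constructed such a map for two arbitrary rectangles. Let $\br=(r_1,\ldots,r_m)$, and let $K_\br$ be the field of rational functions in the Gelfand--Tsetlin coordinates of $m$ rectangles with $r_1,\ldots,r_m$ rows. Frieden's map gives isomorphisms $R_j\colon K_{s_j\br}\to K_\br$ satisfying the Yang--Baxter relation, where $s_j$ exchanges $r_j$ and $r_{j+1}$.

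For $\br=(1,\ldots,1)$, Inoue, Lam and Pylyavskyy \cite{ILP} realized $R_j$ by cluster mutations, and they found a quantization of $R_j$ that still satisfies the Yang--Baxter relation. In this paper we prove both results for every $\br$.

\subsection{Quantum geometric $R$-matrix}
We deform $K_\br$ to the skew fraction field $\Q_\e(\br)$ of a quantum torus. Our first result is a family of isomorphisms
$$R_j^\e\colon\Q_\e(s_j\br)\to\Q_\e(\br)$$
that reduce to Frieden's maps at $\e=1$ (Theorem~\ref{thm:quantum}) and satisfy the Yang--Baxter relation (Theorem~\ref{thm:qYB}).

Each rectangle has an associated lower triangular $n\times n$ matrix. We show that the quantized entries of the product of these matrices are invariants, and we use them to characterize $R_j^\e$ (Theorem~\ref{thm:inv}). It follows that for one-row tableaux $R_j^\e$ is the map of \cite{ILP} (Corollary~\ref{cor:onerow}). We do not extend the remaining invariants of \cite{ILP}, such as the quantum loop Schur functions, to arbitrary rectangles. The table shows where our results fit.

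\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
& One row & All rectangles\\
\hline
geometric $R$-matrix & \cite{Yam,KNY} & \cite{Fr21}\\
\hline
cluster $R$-matrix & \cite{ILP} & Theorems \ref{thm:cluster}, \ref{thm:geom}\\
\hline
quantum geometric $R$-matrix & \cite{ILP} & Theorems \ref{thm:quantum}, \ref{thm:qYB}\\
\hline
\end{tabular}
\end{center}
\medskip

\subsection{Cluster $R$-matrix}
The quantization rests on our second result. We define a quiver $Q_{n,\br}$, and a sequence of mutations, the \emph{cluster $R$-matrix}, that carries $Q_{n,\br}$ to $Q_{n,s_j\br}$ and satisfies the Yang--Baxter relation (Theorem~\ref{thm:cluster}). We prove that $R_j$ is a Poisson map and that it is computed by this sequence (Theorem~\ref{thm:geom}).

The mutation sequence of \cite{ILP} runs along an oriented cycle of a quiver. Sequences of this kind also appear in work of Goncharov and Shen \cite{GS}, and they have been carried over to plabic networks \cite{Che}, to Weyl groups of Kac--Moody algebras \cite{IIO}, and to the symplectic groupoid \cite{Cho}. The one-row map has also been defined for freely noncommuting variables \cite{DN}, and rectangles with $1$ or $n-1$ rows have a description by networks on a cylinder \cite{LP}. To our knowledge, neither a cluster realization nor a quantization was known for general rectangles.

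Our proof does not follow the quiver through the mutations. By local moves we pass from each of the two orders of the rectangles to a common torus. We then show that the two seeds obtained on this torus are equal, because each can be read off from the \emph{decoration} $W$ of the geometric crystal: its $y$-variables are exactly the directions in which $W$ can be mutated. The local moves are those of Fock and Goncharov \cite{FG06}, and sequences of them are the Demazure weaves of \cite{CGGLSS}. Mutations of potentials were studied in \cite{CG,GHK,PT}, building on \cite{BFZ}.

\medskip
\noindent{\bf Outline.}
In \S\ref{sec:prelim} we fix our conventions for seeds and their quantization. In \S\ref{sec:cluster} we define the quivers and state the existence of the cluster $R$-matrix. In \S\ref{sec:geom} we relate it to Frieden's map. In \S\ref{sec:quantum} we define the quantum geometric $R$-matrix, and in \S\ref{sec:inv} we describe invariants that characterize it. The proofs of the main theorems are in \S\ref{sec:proofs}.

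\section{Cluster algebra preliminaries}\label{sec:prelim}

Throughout, $n\geq3$ and $[c]_+=\max(c,0)$. The lattice $\Z^n$ has the orthonormal basis $e_i$, $i\in\Z/n\Z$, for the form $(\cdot,\cdot)$, and $\alpha_i=e_i-e_{i+1}$.

\subsection{$y$-seeds and periods}
We use the conventions of \cite[\S2]{ILP}. A $y$-seed \cite{FZ} consists of a skew-symmetric integer matrix $(b_{ij})$, or equivalently a quiver, and variables $y_i$. Mutation at $k$ changes the sign of row and column $k$, adds $b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}$ to each other $b_{ij}$, inverts $y_k$, and replaces the other $y_i$ by
\begin{equation}\label{eq:ymut}
y_i\,(1+y_k^{-\sgn b_{ki}})^{-b_{ki}}.
\end{equation}
In a quantum $y$-seed \cite{FG09a} we have $y_iy_j=\e^{2b_{ji}}y_jy_i$, and \eqref{eq:ymut} becomes
\begin{equation}\label{eq:qymut}
y_i\prod_{l=1}^{|b_{ki}|}(1+\e^{2l-1}y_k^{-\sgn b_{ki}})^{-\sgn b_{ki}}.
\end{equation}
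The following theorem combines \cite[Lemma 2.22]{FG09b}, \cite[Proposition 3.4]{KN} and \cite[Theorem 5.1]{IIKKN}; see \cite[Theorems 2.1 and 2.2]{ILP}.

\begin{thm}\label{thm:period}
Suppose that a sequence of mutations returns a $y$-seed with algebraically independent variables to itself, up to a permutation $\sigma$. Then the same holds, with the same $\sigma$, for the quantum $y$-seed and for the seed with principal coefficients that have the same quiver.
\end{thm}

\subsection{Charts}\label{ssec:charts}
We need the lattice form of mutation \cite{FG09a,GHK}. Let $K$ be a field over $\C$ with a Poisson bracket and an action of the torus $(\C^*)^n$. We write $\wt F\in\Z^n$ for the weight of an eigenvector $F$. A \emph{chart} is a subgroup $\La\subset K^\times$ generated by finitely many algebraically independent eigenvectors that generate $K$, such that for all $x,z\in\La$
$$\{x,z\}=\pr xz\,xz,\qquad \pr xz\in(\wt x,\wt z)+2\Z.$$
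For $y\in\La$ of weight zero, $\nu_y(x):=\frac12\pr xy$ is a homomorphism $\La\to\Z$. We call such a $y$ a \emph{direction} if it is primitive in $\La$ and $\nu_y\neq0$. A direction defines an automorphism $\phi_y$ of $K$ by
$$\phi_y(x)=x(1+y)^{-\nu_y(x)},\qquad x\in\La.$$
It preserves weights, and it is Poisson because $\nu_y(z)\pr xy+\nu_y(x)\pr yz=0$. So $\mu_y\La:=\phi_y(\La)$ is a chart, and $\mu_{y^{-1}}\mu_y\La=\La$. For $z\in\La$ put
$$z^\sharp:=\phi_y\bigl(zy^{[\nu_y(z)]_+}\bigr)=z\,(1+y^{-\sgn\nu_y(z)})^{-\nu_y(z)}.$$
This is a bijection from the directions of $\La$ to those of $\mu_y\La$. Its inverse is the same construction for the direction $y^{-1}$ of $\mu_y\La$.

By a \emph{seed} we now mean a pair $(\La,\Sigma)$, where $\Sigma$ is a multiplicatively independent set of directions of a chart $\La$. Then $\Sigma$ is a $y$-seed with $b_{yz}=\nu_y(z)$. The mutation of $(\La,\Sigma)$ at $y\in\Sigma$ is $(\mu_y\La,\mu_y\Sigma)$, where
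$$\mu_y\Sigma=\{y^{-1}\}\cup\{z^\sharp: z\in\Sigma,\ z\neq y\}.$$
On $\Sigma$ and its matrix this is the mutation of $y$-seeds.

\subsection{Quantization}\label{ssec:quant}
The quantum torus of a chart $\La$ has a basis $[x]$, $x\in\La$, over $\QQ(\e^{1/2})$, with $[x][z]=\e^{\pr xz/2}[xz]$. Let $\Q_\e(\La)$ be its skew fraction field. Put
$$\psi_\nu(Y)=\prod_{l=1}^{-\nu}(1+\e^{2l-1}Y)\quad(\nu\leq0),\qquad
\psi_\nu(Y)=\prod_{l=1}^{\nu}(1+\e^{1-2l}Y)^{-1}\quad(\nu\geq0).$$
Since $\psi_{\nu+\nu'}(Y)=\psi_\nu(\e^{-2\nu'}Y)\psi_{\nu'}(Y)$, each direction $y$ gives an isomorphism
$$\Phi_y\colon\Q_\e(\mu_y\La)\to\Q_\e(\La),\qquad[\phi_y(x)]\mapsto[x]\,\psi_{\nu_y(x)}([y]),$$
with inverse $\Phi_{y^{-1}}$. This is the quantum mutation of \cite{FG09a}: the element $\Phi_y([z^\sharp])$ is given by \eqref{eq:qymut}. For a sequence of mutations at $y_1,\ldots,y_N$ leading from $\La$ to $\La'$, we write $\Phi=\Phi_{y_1}\cdots\Phi_{y_N}\colon\Q_\e(\La')\to\Q_\e(\La)$.

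\section{Cluster $R$-matrix}\label{sec:cluster}

\subsection{Grids and snakes}
Let $1\leq r\leq n-1$ and $k=n-r$. A \emph{factor of type $r$} is a tuple $u$ of variables $t$ and $X_{ab}$, where $1\leq a\leq r$ and $1\leq b\leq k$. Place $X_{ab}$ at the vertex $(a,b)$ of a grid with edges $(a,b)\to(a,b+1)$ and $(a+1,b)\to(a,b)$. Add a source, carrying $1$, with an edge to $(r,1)$, and a sink, carrying $t$, with an edge from $(1,k)$. We identify each edge with the monomial head/tail. The edges are colored, and those of each color are ordered, as follows.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Color & Edges & Order\\
\hline
$a$, for $1\leq a<r$ & $X_{ab}/X_{a+1,b}$ & $b=1,\ldots,k$\\
$r$ & $X_{r1}$ & \\
$r+b$, for $1\leq b<k$ & $X_{a,b+1}/X_{ab}$ & $a=r,\ldots,1$\\
$n$ & $t/X_{1k}$ & \\
\hline
\end{tabular}
\end{center}
\medskip

Given $\br=(r_1,\ldots,r_m)$, take factors $u_j=(X^{(j)}_{ab},t_j)$ of type $r_j$. Let $K_\br$ be the field of rational functions over $\C$ in all these variables, and $\La_\br$ the group of Laurent monomials. Put $\rho_j=r_1+\cdots+r_{j-1}$ and
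$$\wt X^{(j)}_{ab}=e_{\rho_j+a}-e_{\rho_j+r_j+b},\qquad\wt t_j=0.$$
We add $\rho_j$ modulo $n$ to the colors in $u_j$, so that every edge of color $i$ has weight $\alpha_i$. The $i$-th \emph{snake} is the list of all edges of color $i$, first those of $u_1$, then those of $u_2$, and so on.

Order the $X^{(j)}_{ab}$ by increasing $j$, then by decreasing $a$, then by increasing $b$. Define a skew form on $\La_\br$, with all $t_j$ in its kernel, by
\begin{equation}\label{eq:form}
\pr X{X'}=-(\wt X,\wt X')\qquad\text{if $X$ precedes $X'$.}
\end{equation}
With the bracket $\{x,z\}=\pr xz xz$, the group $\La_\br$ is a chart of $K_\br$.

\subsection{The quiver}
\begin{definition}
Let $\Sigma_\br$ be the set of ratios $\xi'/\xi$, where $\xi'$ immediately follows $\xi$ in a snake. The quiver $Q_{n,\br}$ has vertex set $\Sigma_\br$ and matrix $b_{yz}=\nu_y(z)$.
\end{definition}

There are two kinds of vertices. Inside a factor we have the \emph{squares}
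$$y_{ab}=\frac{X_{a,b+1}X_{a+1,b}}{X_{ab}X_{a+1,b+1}},\qquad a<r,\quad b<k,$$
each of which arises from two snakes. Between two adjacent factors we have $n$ \emph{links}, one of each color.

\begin{lem}\label{lem:basis}
The set $\Sigma_\br$ and the first edges of the $n$ snakes together form a basis of $\La_\br$.
\end{lem}
\begin{proof}
They generate all the edges, hence $\La_\br$. Their number is the rank of $\La_\br$, since $(r-1)(k-1)+n=rk+1$.
\end{proof}

The next lemma gives all the arrows of the quiver. We view $\nu_y$ as a function on the vertices of the grids; it vanishes at the sources and sinks. The \emph{hook} of a corner of a grid is the union of its row and its column.

\begin{lem}\label{lem:nu}\
\begin{enumerate}
\item If $\xi$ precedes $\xi'$ in a snake, then $\pr\xi{\xi'}=-2$.
\item If $y=y_{ab}$, then $\nu_y$ is $1$ at $(a+1,b)$, is $-1$ at $(a,b+1)$, and is zero elsewhere.
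\item Let $y=\xi'/\xi$ be a link, with $\xi$ in $u_j$. On $u_j$, the function $\nu_y$ is the indicator of the tail of $\xi$, unless the tail is the source; then it is minus the indicator of the hook of $(r,1)$. On $u_{j+1}$, it is minus the indicator of the head of $\xi'$, unless the head is the sink; then it is the indicator of the hook of $(1,k)$. It vanishes on the other factors.
\end{enumerate}
\end{lem}
\begin{proof}
In one factor, $\pr{X_{a'b'}}{X_{ab}}=\delta_{b'b}\sgn(a-a')-\delta_{a'a}\sgn(b-b')$. For $X=X_{a'b'}$ and an edge $\xi$ of the same factor, this gives the following values.
\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\xi$ & $d=(\wt X,\wt\xi)$ & $\pr X\xi$\\
\hline
$X_{ab}/X_{a+1,b}$ & $\delta_{a'a}-\delta_{a',a+1}$ & $\sgn(b'-b)\,d-\delta_{b'b}|d|$\\
$X_{r1}$ & $\delta_{a'r}+\delta_{b'1}$ & $d$, or $0$ if $X=X_{r1}$\\
$X_{a,b+1}/X_{ab}$ & $\delta_{b',b+1}-\delta_{b'b}$ & $\sgn(a-a')\,d-\delta_{a'a}|d|$\\
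$t/X_{1k}$ & $-\delta_{a'1}-\delta_{b'k}$ & $-d$, or $0$ if $X=X_{1k}$\\
\hline
\end{tabular}
\end{center}
\medskip
Parts (1) and (2) follow from the table and \eqref{eq:form}. In (3), $2\nu_y(X)$ equals $-(\wt X,\wt\xi)-\pr X\xi$ for $X$ in $u_j$, equals $\pr X{\xi'}-(\wt X,\wt\xi')$ for $X$ in $u_{j+1}$, and vanishes otherwise. Now use the table, noting that $\xi$ is the last edge of its color in $u_j$ and $\xi'$ is the first in $u_{j+1}$.
\end{proof}

In particular $(\La_\br,\Sigma_\br)$ is a seed. For $\br=(1,\ldots,1)$, the edges are the variables $q_{j,i}$ of \cite{ILP} and the snakes are their snake paths. In that case $Q_{n,\br}$ is the triangular grid quiver $Q_{n,m}$ without its two boundary cycles, which are restored by adding one more factor at each end.

\subsection{Existence and the Yang--Baxter relation}
We say that operations $A_j$, given for every $\br$ and relating $\br$ to $s_j\br$, satisfy the \emph{Coxeter relations} if
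$$A_jA_j=\id,\qquad A_jA_{j+1}A_j=A_{j+1}A_jA_{j+1},\qquad A_iA_j=A_jA_i\quad(|i-j|>1).$$
Here each symbol stands for the operation that makes the composition defined. The middle identity is the Yang--Baxter relation.

\begin{thm}\label{thm:cluster}
For every $\br$ and $1\leq j<m$ there is a sequence of mutations $\mR_j$, followed by a relabeling of the vertices, that carries $Q_{n,\br}$ to $Q_{n,s_j\br}$. It mutates only at squares of $u_j$ and $u_{j+1}$ and at links between them. The $\mR_j$ satisfy the Coxeter relations on $y$-seeds, on quantum $y$-seeds, and on seeds with principal coefficients.
\end{thm}

The sequence is constructed in \S\ref{ssec:fact}, and the proof is completed in \S\ref{ssec:proofgeom}.

\begin{example}
Let $n=4$ and $\br=(2,2)$. There are two squares $A,B$ and four links $1,2,3,4$, named by their colors. The arrows are $A\to i\to B$ for $i=1,3$ and $B\to i\to A$ for $i=2,4$. For $\mR_1$ one may mutate at $4,3,A,B,1$, exchange the vertices $1$ and $2$, and then mutate at $1,B,A,3,4$.
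\end{example}

\section{Geometric $R$-matrix}\label{sec:geom}

\subsection{Frieden's map}
Let $Z_i(X)$ be the $n\times n$ identity matrix with the block in rows and columns $i,i+1$ replaced by $\left(\begin{smallmatrix}X&0\\1&X^{-1}\end{smallmatrix}\right)$. For a factor $u$ of type $r$, put
\begin{equation}\label{eq:T}
T(u)=\prod_{a=r}^{1}\ \prod_{b=1}^{k}Z_{a+b-1}(X_{ab})\cdot\diag(\underbrace{1,\ldots,1}_k,\underbrace{t,\ldots,t}_r).
\end{equation}
For a set $I$ of $k$ residues modulo $n$, let $P_I$ be the minor of $T(u)$ in the rows $I$ and the first $k$ columns, and let $P_I=0$ if $|I|<k$. The span of these columns, together with $t$, identifies $u$ birationally with a point of $\mathrm{Gr}(k,n)\times\C^*$. Define a matrix $g(u)$, depending on a spectral parameter $\lambda$, by
$$g(u)_{pq}=\kappa_{pq}\frac{P_{[q-k+1,q-1]\cup\{p\}}}{P_{[q-k,q-1]}},\qquad
\kappa_{pq}=\begin{cases}1&q\leq k,\\ t&q>k,\ p\geq q,\\ \lambda&q>k,\ p<q.\end{cases}$$

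\begin{thm}[Frieden \cite{Fr19,Fr21}]\label{thm:Frieden}
We have $g(u)|_{\lambda=0}=T(u)$. There is a birational map $R\colon(u,v)\mapsto(v',u')$ with
$$g(u)g(v)=g(v')g(u'),$$
where $u'$ has the type and the parameter $t$ of $u$, and $v'$ has those of $v$. Applied to adjacent factors, $R$ satisfies the Coxeter relations. Its tropicalization is the combinatorial $R$-matrix.
\end{thm}

Let $R_j\colon K_{s_j\br}\to K_\br$ be the pullback by $R$ acting on the factors $j$ and $j+1$. Let $W_\br$ be the sum of all the edges of all the factors. This is the decoration of \cite{BK,Fr19}; for one factor it is the potential of \cite{EHX}. The following fact is implicit in Frieden's work, and we verify it in our coordinates.

\begin{lem}\label{lem:W}
We have $R_j(W_{s_j\br})=W_\br$.
\end{lem}
\begin{proof}
Let $S=\lambda E_{1n}+\sum_{p<n}E_{p+1,p}$. By definition $g(u)=S^r+D(u)S^{r-1}+\cdots$, with diagonal coefficients free of $\lambda$. Such expansions are unique, and the second coefficient of $g(u)g(v)$ has trace $\tr D(u)+\tr D(v)$. So it suffices to show that $D(u)_{pp}$ is the sum of the edges of color $p$, for a single factor $u$.

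For fixed $a$, the product over $b$ in \eqref{eq:T} is bidiagonal. It has $X_{a1},X_{a2}/X_{a1},\ldots,1/X_{ak}$ in the diagonal positions $a,\ldots,a+k$, and a $1$ below each of these but the last. Multiplying out, we get $T(u)_{q+r,q}=1$ and $T(u)_{pq}=0$ for $p>q+r$, and $T(u)_{p,p-r+1}$ is the sum of the edges of color $p$. This settles the case $p\geq r$.

Let $p<r$. Conjugation by $\diag((-1)^i)$ turns $Z_i(X)^{-1}$ into $Z_i(X^{-1})$. So, up to this conjugation and a scaling of rows, $T(u)^{-1}$ is the matrix \eqref{eq:T} of type $k$ with $X'_{ba}=X_{ab}^{-1}$ and $t=1$. By the previous paragraph, its row $p+k$ is supported in $[p,p+k]$, where it is proportional to $(1,-\sigma,\ldots)$ with $\sigma=\sum_bX_{pb}/X_{p+1,b}$. This row annihilates the first $k$ columns of $T(u)$. Cramer's rule gives $\sigma=P_{\{p\}\cup[p+2,p+k]}/P_{[p+1,p+k]}=D(u)_{pp}$.
\end{proof}

\subsection{From the cluster $R$-matrix to Frieden's map}

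\begin{thm}\label{thm:geom}
The map $R_j$ is Poisson and preserves weights. The sequence $\mR_j$ carries the seed $(\La_\br,\Sigma_\br)$ to the seed $(R_j\La_{s_j\br},R_j\Sigma_{s_j\br})$.
\end{thm}

Thus $R_j$ is a composition of mutations and a monomial change of variables. See \S\ref{ssec:proofgeom} for the proof.

\begin{example}\label{ex:12}
Let $n=3$ and $\br=(1,2)$. Let $\xi_i$ and $\zeta_i$ be the edges of the factors of types $1$ and $2$, indexed by their colors before the shift by $\rho_j$. The quiver consists of three isolated vertices $y_i=\zeta_{i-1}/\xi_i$, and one mutates once at each. With $W_i=\xi_i+\zeta_{i-1}$, we have
$$R_1(\xi_i)=\xi_i\frac{W_{i-1}}{W_i}=\xi_{i-1}\frac{1+y_{i-1}}{1+y_i},\qquad
R_1(\zeta_i)=\zeta_i\frac{W_i}{W_{i+1}}=\zeta_{i-1}\frac{1+y_i^{-1}}{1+y_{i+1}^{-1}}.$$
\end{example}

\section{Quantum geometric $R$-matrix}\label{sec:quantum}

Put $\Q_\e(\br)=\Q_\e(\La_\br)$. It is generated by central elements $[t_j]$ and by the $[X^{(j)}_{ab}]$, with
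$$[X][X']=\e^{-(\wt X,\wt X')}[X'][X]\qquad\text{if $X$ precedes $X'$.}$$

\begin{definition}
Choose a sequence of mutations from $(\La_\br,\Sigma_\br)$ to $(R_j\La_{s_j\br},R_j\Sigma_{s_j\br})$, and let $\Phi$ be its quantization as in \S\ref{ssec:quant}. The \emph{quantum geometric $R$-matrix} is
$$R_j^\e\colon\Q_\e(s_j\br)\to\Q_\e(\br),\qquad[x]\mapsto\Phi([R_j(x)]),\quad x\in\La_{s_j\br}.$$
\end{definition}

\begin{thm}\label{thm:quantum}
The map $R_j^\e$ is an isomorphism of skew fields, and it does not depend on the chosen sequence. Each $R_j^\e([x])$ is given by a subtraction-free expression that becomes $R_j(x)$ at $\e^{1/2}=1$.
\end{thm}

\begin{thm}\label{thm:qYB}
For every $\br$, the maps $R_j^\e$ satisfy the Coxeter relations. In particular,
$$R_j^\e R_{j+1}^\e R_j^\e=R_{j+1}^\e R_j^\e R_{j+1}^\e.$$
If $r_1=\cdots=r_m$, they generate an action of $\mathfrak S_m$ on $\Q_\e(\br)$.
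\end{thm}

Both theorems are proved in \S\ref{ssec:proofquantum}.

\begin{example}
In Example~\ref{ex:12}, omitting the brackets $[\,\cdot\,]$, we get
$$R_1^\e(\xi_i)=\xi_{i-1}(1+\e y_{i-1})(1+\e^{-1}y_i)^{-1},\qquad
R_1^\e(\zeta_i)=\zeta_{i-1}(1+\e^{-1}y_i^{-1})(1+\e y_{i+1}^{-1})^{-1}.$$
\end{example}

\section{Invariants of the quantum geometric $R$-matrix}\label{sec:inv}

For a chart $\La$, extend $x\mapsto[x]$ linearly to a map $F\mapsto[F]_\La$ on $\Z[\La]$. We apply it to matrices entry by entry, and we omit the subscript for the charts $\La_\br$. We say that a map \emph{preserves} an expression if it sends that expression for $s_j\br$ to the same expression for $\br$.

\begin{thm}\label{thm:inv}
The map $R_j^\e$ preserves the matrix $[T(u_1)\cdots T(u_m)]$. It is the only homomorphism $\Q_\e(s_j\br)\to\Q_\e(\br)$ over $\QQ(\e^{1/2})$ that preserves $[T(u_j)T(u_{j+1})]$, exchanges $[t_j]$ and $[t_{j+1}]$, and preserves the variables of the other factors.
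\end{thm}

See \S\ref{ssec:proofinv} for the proof.

\begin{cor}\label{cor:onerow}
For $\br=(1,\ldots,1)$, the map $R_j^\e$ is the quantum geometric $R$-matrix of \cite{ILP}, with $\e^{1/2}$ adjoined.
\end{cor}
\begin{proof}
Let $q_{j,i}=[\xi]$, where $\xi$ is the $i$-th edge of $u_j$ counted from the source. These elements satisfy the relations of \cite[Definition 5.1]{ILP}. Write $p_i=q_{j,i}$ and $q_i=q_{j+1,i}$. The nonconstant entries of $[T(u_j)T(u_{j+1})]$ are $\e^{-1/2}p_iq_i$ and $p_{i+1}+q_i$. The map of \cite{ILP} is an involutive automorphism that preserves them \cite[Theorems 5.2, 5.3 and Lemma 6.2]{ILP}. It has the form $p_i\mapsto\kappa_i^{-1}q_i\kappa_{i+1}$, so it exchanges the central elements $p_1\cdots p_n$ and $q_1\cdots q_n$. Hence it exchanges $[t_j]$ and $[t_{j+1}]$, and Theorem~\ref{thm:inv} applies.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The decoration determines the seed}\label{ssec:W}
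Let $\La$ be a chart and $W\in\C[\La]$. For a direction $y$ put
$$\mult_\La(y)=\sup\{N\geq0: W\in\C[\phi_y^N\La]\}.$$
Write $W=\sum_hW_{(h)}$, where $\nu_y=h$ on the monomials of $W_{(h)}$. Since $\phi_y^{-N}W=\sum_h(1+y)^{Nh}W_{(h)}$, we have
\begin{equation}\label{eq:div}
\mult_\La(y)\geq N\iff(1+y)^{Nh}\text{ divides }W_{(-h)}\text{ for all }h>0.
\end{equation}
We say that $W$ \emph{determines} the seed $(\La,\Sigma)$ if $W\in\C[\La]$ and $\mult_\La$ is the indicator function of $\Sigma$.

The next proposition is a form of the mutation invariance of upper bounds \cite{BFZ}; compare \cite{CG,GHK,PT}. We include a proof because we need it for all directions, and with multiplicities.

\begin{prop}\label{prop:mut}
If $W$ determines $(\La,\Sigma)$ and $y\in\Sigma$, then $W$ determines $(\mu_y\La,\mu_y\Sigma)$.
\end{prop}
\begin{proof}
Put $\La'=\mu_y\La$. We have $\phi_{y^{-1}}^N\La=\phi_y^{-N}\La$ and $y^{-1}\notin\Sigma$. So the integers $N$ with $W\in\C[\phi_y^N\La]$ are exactly $0$ and $1$. The charts $\La$ and $\La'$ give the same automorphism $\phi_y$. Hence $W\in\C[\La']$, $\mult_{\La'}(y^{-1})=1$ and $\mult_{\La'}(y)=0$.

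Let $z\neq y^{\pm1}$ be a direction of $\La$ with $\mult_\La(z)\geq N\geq1$. We show that $\mult_{\La'}(z^\sharp)\geq N$. The argument uses only that $W\in\C[\La]\cap\C[\La']$, so by symmetry it gives $\mult_{\La'}(z^\sharp)=\mult_\La(z)$, as required.

Put $c=\nu_y(z)$. Let $\eta=y$ if $c\leq0$, and $\eta=y^{-1}$ otherwise. Then $x\mapsto x'=x(1+\eta)^{-\nu_y(x)}$ is an isomorphism $\La\to\La'$ that preserves the form, and $z'=z^\sharp$. For $F\in K$, let $v(F)$ be the order of $\phi_{z'}^{-N}F$ along the prime $1+z'$ of $\C[\La']$. This is a valuation of $K$, with
$$v(x')=N\nu_z(x),\qquad v(1+z')=1,\qquad v(\eta)=N|c|.$$
We have $v(1+\eta)=0$. This is clear if $c\neq0$. If $c=0$, then $\phi_{z'}$ fixes $1+\eta$, which is prime to $1+z'$ because $z'=z\neq\eta^{\pm1}$. It follows that $v(x)=N\nu_z(x)$ for $x\in\La$. Moreover
$$1+z=(1+z')+z'\bigl((1+\eta)^c-1\bigr),$$
so $v(1+z)\geq1$. By \eqref{eq:div}, $W$ is a linear combination of elements $x(1+z)^{N[-\nu_z(x)]_+}$, and therefore $v(W)\geq0$. Now $\phi_{z'}^{-N}W$ lies in $\C[\La'][(1+z')^{-1}]$ and has no pole along $1+z'$, so it lies in $\C[\La']$.
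\end{proof}

\begin{prop}\label{prop:initial}
The decoration $W_\br$ determines $(\La_\br,\Sigma_\br)$.
\end{prop}
\begin{proof}
Let $y\in\Sigma_\br$. We read off from Lemma~\ref{lem:nu} the edges on which $\nu_y<0$. For a square they are its four sides. For a link $\xi'/\xi$ they are $\xi$ and $\xi'$: the edge $\xi$ is the only one leaving its tail, $\xi'$ is the only one entering its head, and only one edge enters the hook of $(r,1)$ or leaves the hook of $(1,k)$. In both cases these edges have $\nu_y=-1$ and come in pairs $\xi,\xi y$. So $\mult(y)\geq1$ by \eqref{eq:div}.

Conversely, let $y$ be a direction with $\mult(y)\geq N\geq1$. The edges generate $\La_\br$, so $\nu_y$ is nonzero on some edge. This edge lies on a path from a source to a sink. The product of the edges of the path is some $t_j$, and $\nu_y(t_j)=0$. Hence $\nu_y$ is negative on some edge, say of color $i$.

Let $-h<0$ be the minimum of $\nu_y$ on the $i$-th snake, and let $P$ be the sum of the edges of that snake where it is attained. Since $\wt y=0$, condition \eqref{eq:div} holds for each weight component of $W_\br$. So $(1+y)^{Nh}$ divides $P$. By Lemma~\ref{lem:basis}, the edges of one snake are part of a basis of $\La_\br$. Thus $P$ is a linear form in some basis, and it is a unit or irreducible. It follows that $N=h=1$, that $P=\xi+\xi'$ with $\xi$ preceding $\xi'$, and that $y=(\xi'/\xi)^{\pm1}$.

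By Lemma~\ref{lem:nu}(1), the condition $\nu_y(\xi)=-1$ forces $y=\xi'/\xi$. By the same lemma, an edge of the snake between $\xi$ and $\xi'$ would have $\nu_y=-2<-h$. So $y\in\Sigma_\br$ and $\mult(y)=1$.
\end{proof}

\subsection{Construction of the mutation sequence}\label{ssec:fact}
Fix $j$. Write $r,k,t$ and $r',k',t'$ for the data of $u_j$ and $u_{j+1}$, and put $T=T(u_j)T(u_{j+1})$. After rotating the basis of $\Z^n$, we may assume that $\rho_j\equiv0$. Let $K'$ be the subfield generated by $u_j$ and $u_{j+1}$. Let $\La^\circ$ be the group generated by $t$, $t'$ and the variables of the other factors. By \eqref{eq:form} and the Leibniz rule, for an eigenvector $F\in K'$ and a variable $X$ of another factor we have
\begin{equation}\label{eq:outside}
\{F,X\}=\pm(\wt F,\wt X)FX,
\end{equation}
with the sign $+$ for an earlier factor and $-$ for a later one. So a mutation at a direction $y\in K'$ fixes $\La^\circ$ pointwise.

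Let $f_i(c)=1+cE_{i+1,i}$.

\begin{definition}
A \emph{factorization} of $T$ in a seed $(\La,\Sigma)$ is an identity
\begin{equation}\label{eq:fact}
T=f_{i_1}(c_1)\cdots f_{i_N}(c_N)\diag(\gamma_1,\ldots,\gamma_n),\qquad c_l,\gamma_p\in\La\cap K',
\end{equation}
with the following properties.
\begin{itemize}
\item[(F1)] We have $\pr{c_l}{c_{l'}}=(\alpha_{i_l},\alpha_{i_{l'}})$ for $l<l'$, and $\pr{\gamma_p}{c_l}=(e_p+e_{p+r+r'},\alpha_{i_l})$.
\item[(F2)] If $l<l'$ are consecutive occurrences of a letter, then the \emph{face} $c_l/c_{l'}$ lies in $\Sigma$.
\item[(F3)] The $c_l$, the $\gamma_p$ and $\La^\circ$ generate $\La$.
\end{itemize}
\end{definition}

Draw the word $(i_1,\ldots,i_N)$ as a wiring diagram, in which the letter $i$ crosses the wires in positions $i$ and $i+1$. Label each wire by its position at the left end. The \emph{monomial} of a wire with successive positions $p_0,\ldots,p_N$ is $\gamma_{p_N}\prod_lc_l^{\,p_{l-1}-p_l}$.

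\begin{lem}\label{lem:start}
The matrix $T$ has a factorization in $(\La_\br,\Sigma_\br)$, along the word given by \eqref{eq:T}, in which all wire monomials lie in $\La^\circ$.
\end{lem}
\begin{proof}
Let $Z_{i_1}(X_1),\ldots,Z_{i_N}(X_N)$ be the matrices $Z$ that occur in $T$, in order. This is the order used in \eqref{eq:form}. Let $w_l=s_{i_1}\cdots s_{i_l}\in\mathfrak S_n$. Row $a$ of $u_j$ contributes the cycle $a\mapsto a+1\mapsto\cdots\mapsto a+k\mapsto a$, and all of $u_j$ contributes $p\mapsto p+r$. Hence
\begin{equation}\label{eq:beta}
\beta_l:=\wt X_l=w_{l-1}\alpha_{i_l},\qquad w_N(p)\equiv p+r+r'.
\end{equation}
We have $Z_i(X)=f_i(X^{-1})H_i(X)$, where $H_i(X)$ is diagonal with $X,X^{-1}$ in positions $i,i+1$. Moving all diagonal matrices to the right gives \eqref{eq:fact}, with
$$c_l=\tau_lX_l^{-1}\prod_{h<l}X_h^{-(\alpha_{i_h},\alpha_{i_l})},\qquad\gamma_p\in t^{\Z}t'^{\Z}\prod_hX_h^{(e_p,\alpha_{i_h})}.$$
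Here $\tau_l=t$ if $X_l$ belongs to $u_{j+1}$ and $i_l=k$, and $\tau_l=1$ otherwise. The first formula is triangular, so (F3) holds.

For (F1), put $\alpha=\alpha_{i_l}$. Since $w_h\alpha-w_{h-1}\alpha=-(\alpha_{i_h},\alpha)\beta_h$, the part of $c_l$ in $X_1,\ldots,X_h$ has weight $w_h\alpha-\alpha$ for $h<l$, and $\wt c_l=-\alpha$. Likewise $\wt\gamma_p=e_p-w_Ne_p$. By \eqref{eq:form}, the number $\pr{X_h}{c_l}$ equals
$$(\beta_h,w_{h-1}\alpha+w_h\alpha-\alpha),\qquad(\beta_l,\beta_l-\alpha),\qquad(\beta_h,-\alpha)$$
for $h<l$, $h=l$ and $h>l$ respectively. As $\beta_h$ is orthogonal to $w_{h-1}\alpha+w_h\alpha$, we get $\pr{X_h}{c_l}=2\delta_{hl}-(\beta_h,\alpha)$ in all cases. This implies (F1).

A face with letter $i$ equals $(\tau_l/\tau_{l'})X_lX_{l'}/\prod X_h$, where the product is over $l<h<l'$ with $i_h=i\pm1$. Inside one factor, $l$ and $l'$ are positions $(a+1,b)$ and $(a,b+1)$, and the face is $y_{ab}$. Otherwise the face is $\xi'/\xi$, where $\xi$ in $u_j$ and $\xi'$ in $u_{j+1}$ are
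$$\xi=\begin{cases}X_{1,i+1}/X_{1i}&i<k,\\ t/X_{1k}&i=k,\\ X_{i-k,k}/X_{i-k+1,k}&i>k,\end{cases}\qquad
\xi'=\begin{cases}X_{i1}/X_{i+1,1}&i<r',\\ X_{r'1}&i=r',\\ X_{r',i-r'+1}/X_{r',i-r'}&i>r'.\end{cases}$$
This is the link of color $i+r$, so (F2) holds.

Finally, replace each $f_i(c)$ in \eqref{eq:fact} by the matrix $\bar f_i(c)$ with the block $\left(\begin{smallmatrix}0&c^{-1}\\c&0\end{smallmatrix}\right)$. The nonzero entries of the resulting product are the wire monomials. Diagonal matrices move past $\bar f_i$ and $f_i$ by the same rule, and $\bar f_i(X^{-1})H_i(X)$ is a permutation matrix. So this product is also a product of permutation matrices and of diagonal matrices with entries $1,t,t'$.
\end{proof}

We use three local moves, called \emph{commutation}, \emph{braid move} and \emph{merge}:
\begin{align*}
f_i(a)f_{i'}(b)&=f_{i'}(b)f_i(a),&&|i-i'|>1,\\
f_i(a)f_{i'}(b)f_i(c)&=f_{i'}\Bigl(\frac{bc}{a+c}\Bigr)f_i(a+c)f_{i'}\Bigl(\frac{ab}{a+c}\Bigr),&&|i-i'|=1,\\
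f_i(a)f_i(c)&=f_i(a+c).
\end{align*}
A merge \emph{uses} the two wires that meet at its crossings.

\begin{lem}\label{lem:moves}
Apply a move to a factorization in $(\La,\Sigma)$. For a merge, assume that one of the used wires has its monomial in $\La^\circ$. A commutation gives a factorization in the same seed. A braid move or a merge gives a factorization in the seed mutated at $y=a/c$. Each wire that is not used keeps its monomial.
\end{lem}
\begin{proof}
The case of a commutation is clear. Otherwise $y\in\Sigma$ by (F2). By (F1), we have $\nu_y(a)=\nu_y(c)=-1$ and $\nu_y(b)=1$, and $\nu_y$ vanishes on the other $c_l$ and on the $\gamma_p$. So the new parameters of a braid move are
$$a'=\phi_y(b),\qquad b'=\phi_y(c),\qquad c'=\phi_y(by),$$
and the new parameter of a merge is $b'=\phi_y(c)$. Since $\phi_y$ preserves the form, we get $\pr{a'}{b'}=\pr{b'}{c'}=-1$ and $\pr{a'}{c'}=2$, and (F1) follows.

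Let $d$ denote the other parameter of a neighboring face, when there is one. Then
$$(d/a)^\sharp=d/b',\qquad(c/d)^\sharp=b'/d,\qquad(d/b)^\sharp=d/a',\qquad(b/d)^\sharp=c'/d,$$
and $y^{-1}=a'/c'$. The remaining faces do not change. This proves (F2).

The chart $\mu_y\La$ is generated by $y$, the parameters after the move, and $\La^\circ$. For a braid move, $y=c'/a'$. For a merge, the monomial of a used wire is $y^{\pm1}$ times a monomial in the unchanged parameters, and one such monomial lies in $\La^\circ$. So $y$ is redundant in both cases, which proves (F3).

The last claim is clear for a merge. For a braid move it follows from $ab=b'c'$, $bc=a'b'$ and $a/c=c'/a'$.
\end{proof}

Call a word \emph{standard} if it is a concatenation $D_1\cdots D_{n-1}$, where each $D_q$ is empty or has the form $(l,l-1,\ldots,q)$. Every permutation has a standard reduced word.

\begin{lem}\label{lem:standard}
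Suppose that a matrix over a skew field is written in the form \eqref{eq:fact}, with a standard word and nonzero parameters. Then the matrix determines the word and the parameters, and the parameters lie in the skew subfield generated by its entries.
\end{lem}
\begin{proof}
The $\gamma_p$ are the diagonal entries. After removing them, the first column is
$$(1,\ d_1,\ d_2d_1,\ \ldots,\ d_l\cdots d_1,\ 0,\ldots,0),$$
where $d_i$ is the parameter of the letter $i$ in $D_1$. This gives $D_1$ and its parameters. Remove these factors and continue with the second column.
\end{proof}

\begin{prop}\label{prop:weave}
There is a sequence of moves as in Lemma~\ref{lem:moves} from the factorization of Lemma~\ref{lem:start} to a factorization with a standard word.
\end{prop}
\begin{proof}
Any two reduced words of a permutation are related by commutations and braid moves. So it is enough to reach a reduced word without using any wire label twice.

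The letters of $u_j$ form a reduced prefix of the word. We absorb the letters of $u_{j+1}$ into the prefix one at a time, keeping it reduced. Let $\pi$ be the list of the labels at the right end of the prefix, so that initially
$$\pi=(r+1,\ldots,n,1,\ldots,r).$$
Let $i$ be the next letter. If $\pi_i<\pi_{i+1}$, we append it, and these two labels change places. Otherwise we rewrite the prefix to end in $i$ and merge. This uses the labels $\pi_i,\pi_{i+1}$ and does not change $\pi$.

Row $a$ of $u_{j+1}$, for $a=r',\ldots,1$, has the letters $a,\ldots,a+k'-1$. It moves the \emph{traveler} $\pi_a$ across the \emph{window} formed by the next $k'$ labels. When the traveler meets a smaller label there is a merge, the traveler stays, and the smaller label travels on. The labels left behind form the window for the next row.

Call a label \emph{small} if it is at most $r$, and \emph{large} otherwise. The first window consists of an increasing list of large labels followed by an increasing list of small ones. The travelers that start the rows are first some small labels, each less than the whole window, and these cause no merge. They are followed by large labels in decreasing order, each less than all the large labels of the window. A large traveler therefore passes these. If a small label remains, the traveler merges with the first one and takes its place. That small label then passes the other small labels and leaves the window for good. The large label left behind is met again only by travelers smaller than itself. So no label is used twice.
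\end{proof}

\subsection{Proof of Theorems \ref{thm:cluster} and \ref{thm:geom}}\label{ssec:proofgeom}
We first compute the brackets of the entries of $T$. They are a twist of the standard Poisson--Lie structure, and the argument is the usual proof of its multiplicativity. For $v,w\in\mathfrak S_n$, say that a matrix $G$ is \emph{of type $(v,w)$} if each nonzero entry $G_{pq}$ has weight $e_{v(p)}-e_{w(q)}$, and
\begin{equation}\label{eq:bracket}
\begin{split}
\{G_{pq},G_{p'q'}\}={}&\bigl(\sgn(p'-p)+\sgn(q'-q)\bigr)G_{pq'}G_{p'q}\\
&+\bigl(\delta_{v(p),w(q')}-\delta_{v(p'),w(q)}\bigr)G_{pq}G_{p'q'}.
\end{split}
\end{equation}
Suppose that $G$ has type $(v,w)$, that $G'$ has type $(w,w')$, and that $\{F,F'\}=-(\wt F,\wt F')FF'$ for entries $F$ of $G$ and $F'$ of $G'$. We claim that $GG'$ has type $(v,w')$.

Expand $\sum_{a,b}\{G_{pa}G'_{aq},G_{p'b}G'_{bq'}\}$. The two sums containing $\sgn(b-a)$ cancel after $a$ and $b$ are exchanged in one of them. The other terms containing $\sgn$ give the first line of \eqref{eq:bracket}. Write $P,P',A,B,Q,Q'$ for $e_{v(p)},e_{v(p')},e_{w(a)},e_{w(b)},e_{w'(q)},e_{w'(q')}$. In the remaining terms, the coefficient of $G_{pa}G'_{aq}G_{p'b}G'_{bq'}$ is
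$$(P,B)-(P',A)+(A,Q')-(B,Q)-(P-A,B-Q')+(P'-B,A-Q).$$
This equals $(P,Q')-(P',Q)$, which proves the claim.

By \eqref{eq:beta}, the matrix $Z_{i_l}(X_l)$ has type $(w_{l-1},w_l)$; both sides of \eqref{eq:bracket} vanish for it. A diagonal matrix with entries $1,t,t'$ has type $(w,w)$ for every $w$. So $T$ has type $(\id,w_N)$, and this type depends only on $r+r'$.

By Proposition~\ref{prop:weave}, Lemma~\ref{lem:standard} and (F3), the field $K_\br$ is generated by $\La^\circ$ and the entries of $T$. The same holds for $K_{s_j\br}$. By Theorem~\ref{thm:Frieden}, $R_j$ preserves $T$, exchanges $t$ and $t'$, and preserves the other factors. By \eqref{eq:outside} and \eqref{eq:bracket}, it preserves the weights and brackets of these generators. Hence $R_j$ is Poisson and preserves weights. In particular it carries charts, seeds and mutations in $K_{s_j\br}$ to those in $K_\br$.

Proposition~\ref{prop:weave} gives a sequence of mutations from $(\La_\br,\Sigma_\br)$ to a seed $(\La^1,\Sigma^1)$. Apply it also to $s_j\br$, and transport the result by $R_j$. This gives a sequence from $(R_j\La_{s_j\br},R_j\Sigma_{s_j\br})$ to a seed $(\La^2,\Sigma^2)$. Each of $\La^1,\La^2$ is generated by $\La^\circ$ and the parameters of a standard factorization of the same matrix $T$. So $\La^1=\La^2$ by Lemma~\ref{lem:standard}.

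By Propositions~\ref{prop:mut} and \ref{prop:initial}, the function $W_\br$ determines $(\La^1,\Sigma^1)$, and $R_j(W_{s_j\br})$ determines $(\La^2,\Sigma^2)$. These two functions are equal by Lemma~\ref{lem:W}. Therefore $\Sigma^1=\Sigma^2$.

Let $\mR_j$ be the first sequence followed by the reverse of the second. This proves Theorem~\ref{thm:geom}. We relabel the final vertices by the bijection $\Sigma_{s_j\br}\to R_j\Sigma_{s_j\br}$. Since $R_j$ is Poisson, the final quiver is $Q_{n,s_j\br}$. All the mutations are at elements of $K'$. Such a mutation does not change the set of vertices whose variables lie in $K'$, so only the vertices listed in Theorem~\ref{thm:cluster} are mutated.

Performing $\mR_{j_1},\ldots,\mR_{j_l}$ in this order leads to the image, under $R_{j_1}\cdots R_{j_l}$, of the initial seed for $s_{j_l}\cdots s_{j_1}\br$, with its labeling. So the Coxeter relations for the $R_j$ give those for the $\mR_j$ on $y$-seeds. The elements of $\Sigma_\br$ are algebraically independent, and Theorem~\ref{thm:period} gives the other two cases.\qed

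\subsection{Proof of Theorems \ref{thm:quantum} and \ref{thm:qYB}}\label{ssec:proofquantum}
Theorem~\ref{thm:period} controls only the $y$-variables. To reach the whole skew field we use an additional factor, as in the proof of \cite[Theorem 5.3]{ILP}.

\begin{lem}\label{lem:closed}
If a sequence of mutations starts at $(\La_\br,\Sigma_\br)$ and ends at the chart $\La_\br$, then its quantization $\Phi$ is the identity.
\end{lem}
\begin{proof}
Let $\tilde\br=(1,r_1,\ldots,r_m)$, and write $\La_{\tilde\br}=\La_0\times\La_\br$, where $\La_0$ belongs to the new factor. The weights on $\La_\br$ are rotated, its form is unchanged, and $\Sigma_\br\subset\Sigma_{\tilde\br}$. As in \eqref{eq:outside}, elements of $K_\br$ of weight zero Poisson commute with $\La_0$. So we can perform the same mutations on $(\La_{\tilde\br},\Sigma_{\tilde\br})$. Their quantization $\tilde\Phi$ extends $\Phi$ and fixes $[x]$ for $x\in\La_0$.

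The final chart is $\La_{\tilde\br}$. By Propositions~\ref{prop:mut} and \ref{prop:initial}, the final $y$-seed is $\Sigma_{\tilde\br}$ up to a permutation. By Theorem~\ref{thm:period}, $\tilde\Phi$ fixes $[y]$ for all $y\in\Sigma_{\tilde\br}$. By Lemma~\ref{lem:basis}, $\La_0$ and $\Sigma_{\tilde\br}$ generate $\La_{\tilde\br}$. So $\tilde\Phi=\id$.
\end{proof}

By the lemma, two sequences from $(\La_\br,\Sigma_\br)$ to the same chart have the same quantization. So $R_j^\e$ does not depend on the sequence. Since $R_j$ is Poisson, $[x]\mapsto[R_j(x)]$ is an isomorphism of quantum tori, and hence $R_j^\e$ is an isomorphism. Each $\Phi_y$ is subtraction-free, and at $\e^{1/2}=1$ it expresses the elements of $\mu_y\La$ in the chart $\La$. This proves Theorem~\ref{thm:quantum}.

By construction,
$$R_{j_1}^\e\cdots R_{j_l}^\e([x])=\Phi\bigl([R_{j_1}\cdots R_{j_l}(x)]\bigr),$$
where $\Phi$ is the quantization of the concatenation of $\mR_{j_1},\ldots,\mR_{j_l}$. By Lemma~\ref{lem:closed}, the right side depends only on the map $R_{j_1}\cdots R_{j_l}$. So every relation among the $R_j$ holds among the $R_j^\e$. Theorem~\ref{thm:qYB} now follows from Theorem~\ref{thm:Frieden}.\qed

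\subsection{Proof of Theorem \ref{thm:inv}}\label{ssec:proofinv}

\begin{lem}\label{lem:weyl}
Let $F\in\Z[\La]\cap\Z[\mu_y\La]$, and suppose that $|\nu_y|\leq1$ on the monomials of $F$ in $\La$. Then $\Phi_y([F]_{\mu_y\La})=[F]_\La$.
\end{lem}
\begin{proof}
By \eqref{eq:div}, $F$ is a linear combination of elements
$$x+xy=\phi_y(x),\qquad x=\phi_y(x),\qquad x=\phi_y(x)+\phi_y(xy),$$
with $\nu_y(x)=-1,0,1$ respectively. For these the claim follows from the definition of $\Phi_y$ and the identity $[x]+[xy]=[x](1+\e^{-\nu_y(x)}[y])$.
\end{proof}

In a factorization \eqref{eq:fact}, the entry $T_{pq}$ is the sum of the monomials
\begin{equation}\label{eq:path}
c_{l_1}\cdots c_{l_{p-q}}\gamma_q,\qquad l_1<\cdots<l_{p-q},\quad(i_{l_1},\ldots,i_{l_{p-q}})=(p-1,\ldots,q).
\end{equation}
At a braid move or a merge, $\nu_y$ is $-1$ on two parameters with the same letter, is $1$ on at most one parameter, and vanishes on the others and on $\La^\circ$. So $|\nu_y|\leq1$ on the monomials \eqref{eq:path}, and also on those of the entries of $T(u_1)\cdots T(u_m)$. Apply Lemma~\ref{lem:weyl} along both halves of $\mR_j$, which meet in the chart $\La^1=\La^2$. We find that $R_j^\e$ preserves $[T]$ and $[T(u_1)\cdots T(u_m)]$. It acts as stated on $\La^\circ$, because every $\nu_y$ in the sequence vanishes there.

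For uniqueness it suffices to show, for every $\br$, that the entries of $[T]$ and the $[x]$ with $x\in\La^\circ$ generate $\Q_\e(\br)$. By the previous paragraph we may check this in the chart $\La^1$. By (F1), the quantization of the monomial \eqref{eq:path} is $[c_{l_1}]\cdots[c_{l_{p-q}}][\gamma_q]$ times a power of $\e^{1/2}$ that depends only on $p$ and $q$. So the entries of $[T]_{\La^1}$ are nonzero scalar multiples of the entries of
$$f_{i_1}([c_1])\cdots f_{i_N}([c_N])\diag([\gamma_1],\ldots,[\gamma_n]).$$
By Lemma~\ref{lem:standard}, the skew subfield that they generate over $\QQ(\e^{1/2})$ contains all $[c_l]$ and $[\gamma_p]$. Property (F3) completes the proof.\qed

\end{document}
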